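\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Extension theorems for $q$-concave domains]
{Koszul complexes, big line bundles, and extension theorems for
$q$-concave domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Marinescu and Wang proved that $\dbar_b$-closed $(0,\ell)$-forms on the
boundary of a $q$-concave domain, $q\le\ell\le n-1$, extend meromorphically to
the domain, provided that the ambient compact $n$-dimensional manifold carries
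a semi-positive line bundle which is positive somewhere. Their proof goes
through a Nakano--Griffiths inequality and holomorphic Morse inequalities with
boundary. We give a short proof which replaces both by an elementary statement
on Koszul complexes. It needs Kohn's finiteness theorem, but no estimate for
the growth of the cohomology of the domain. It also shows that the curvature
hypothesis is unnecessary: every big line bundle will do.

\bigskip
\noindent{\sc Mathematics Subject Classification 2020}: 32D15, 32F10, 32W10,
13D02.

\smallskip
\noindent{\sc Keywords}: Kohn--Rossi extension, $q$-concave domain, big line
bundle, Koszul complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

By the theorems of Hartogs and Bochner \cite{Bo43}, a CR function on the
connected boundary of a smooth bounded domain in $\C^n$, $n\ge2$, is the
boundary value of a holomorphic function. Ehrenpreis \cite{Eh61} explained
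results of this type by solving a $\dbar$-equation with support conditions,
and Kohn and Rossi \cite{KR65} carried the problem over to bundle-valued forms
on complex manifolds. Under a hypothesis on the Levi form, they found that
only finitely many linear conditions obstruct the extension of a
$\dbar_b$-closed form.

When the obstructions do not vanish, one can try to remove them by allowing
poles. For $q$-concave domains this was achieved by Liu, Marinescu and Wang
\cite{LMW25}. The purpose of this paper is to give a simpler proof of their
extension theorem, under a weaker hypothesis.

\subsection{Meromorphic extension on \texorpdfstring{$q$}{q}-concave domains}

Let $X$ be a complex manifold of dimension $n\geq 2$ and let $1\le q\le n-1$.
A domain $M\Subset X$ with smooth boundary $bM$ is \emph{$q$-concave} if its
Levi form has at least $n-q$ negative eigenvalues at every point of $bM$. We
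write $\mu$ for the complex tangential part of a form along $bM$; see
Subsection~\ref{ss:dbarb}.

\begin{thm}[{\cite[Theorem 1.12]{LMW25}}]\label{thm:LMW}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$, let
$M\Subset X$ be a $q$-concave domain, and let $E$ be a holomorphic vector
bundle on $X$. Let $L$ be a holomorphic Hermitian line bundle on $X$ whose
curvature is semi-positive everywhere and positive at some point. Then there
are $k_0\in\mathbb N$ and $s\in H^0(X,L^{k_0})\setminus\{0\}$ with the
following property. For each $q\le\ell\le n-1$ and each $\dbar_b$-closed
$\sigma\in\Omega^{0,\ell}(bM,E)$ one can find
\begin{equation}\label{eq:ext}
S\in\Omega^{0,\ell}(\Mb,L^{k_0}\otimes E)\quad\text{with}\quad
\dbar S=0\ \text{ on } M,\qquad \mu(S|_{bM})=\mu(s\otimes\sigma).
\end{equation}
\end{thm}

Thus $S/s$ is a meromorphic extension of $\sigma$. We deduce
Theorem~\ref{thm:LMW} from the next result, in which $X$ need not be compact
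and $L$ has no metric.

\begin{thm}\label{thm:main}
Let $X$ be a connected complex manifold of dimension $n\ge2$, let
$M\Subset X$ be a $q$-concave domain, and let $E$ and $L$ be a holomorphic
vector bundle and a holomorphic line bundle on $X$. Assume that
\begin{itemize}
\item[(A)] for some $m\ge1$ there are $s_0,\dots,s_n\in H^0(X,L^m)$,
$s_0\not\equiv0$, such that the meromorphic functions $t_i=s_i/s_0$,
$1\le i\le n$, are algebraically independent over $\C$.
\end{itemize}
Then the conclusion of Theorem~\ref{thm:LMW} holds, and $s$ can be taken to be
a homogeneous polynomial in $s_0,\dots,s_n$.
\end{thm}

Every big line bundle on a compact manifold satisfies (A). Hence
Theorem~\ref{thm:main} applies on every Moishezon manifold. It also contains
\cite[Theorem 5.3]{LMW25}, where $L$ is assumed to be big on $X$ and
semi-positive on $M$.

\subsection{The method and earlier work}

The proof in \cite{LMW25} rests on the estimate
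\begin{equation}\label{eq:morse}
\dim\mathscr H^{0,n-\ell-1}(M,L^{-k}\otimes E^*)=o(k^n),\qquad k\to\infty,
\end{equation}
for the spaces of harmonic forms. The section $s$ is found by comparing
\eqref{eq:morse} with the growth of $H^0(X,L^k)$, a dimension count that goes
back to Marinescu \cite{M97}. To obtain \eqref{eq:morse}, the authors derive a
Bochner--Kodaira--Nakano formula and a Nakano--Griffiths inequality with
boundary terms, construct metrics on $X$ and $L$ adapted to the boundary, and
apply the abstract Morse inequalities of \cite{MM07}. Morse inequalities with
boundary have also been proved by Berman \cite{Ber05}, using Bergman kernels,
and by Hsiao, Marinescu and Zhu \cite{HMZ26}, using heat kernels. These
inequalities have other applications, and we do not reprove them.

Our argument does not use \eqref{eq:morse} or any substitute for it. Once
poles along $\{s_0=0\}$ are allowed, the obstruction to extending $\sigma$ is
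an element of a $\C[t_1,\dots,t_n]$-module, and we must show that it is a
torsion element. This follows from two observations. First, the module has at
most countable dimension over $\C$, being a countable union of
finite-dimensional spaces. Second, a generic fibre of $t=(t_1,\dots,t_n)$
misses $bM$, and so the obstruction vanishes in the Koszul complex of that
fibre. There are uncountably many such fibres, and linear dependence produces
the required polynomial.

Two classical theorems are quoted, both of which are also used in
\cite{LMW25}. One is Kohn's solution of the $\dbar$-Neumann problem, applied
to one bundle at a time. The other is the Siu--Demailly theorem, which serves
only to verify (A) in Theorem~\ref{thm:LMW}. Apart from these we need Sard's
theorem and the local theory of analytic sets.

Several ideas in the proof have a history. Kohn and Rossi \cite{KR65} already
used finite dimensionality to find a polynomial in one CR function for which
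the obstruction vanishes. Siu \cite{S67} and Laufer \cite{La75} exploited
countable and finite dimensionality of cohomology on open subsets of Stein
manifolds. The linear dependence argument in Section~\ref{sec:koszul} is a
version of Amitsur's argument with resolvents \cite{Am56}, and the double
complex in Lemma~\ref{lem:vanish} is the one used by H\"ormander \cite{H67} for
division problems.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation, states the two quoted theorems,
and describes the obstruction to extension. Section~\ref{sec:koszul} contains
the algebraic torsion criterion. Theorems~\ref{thm:main} and~\ref{thm:LMW} are
proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a connected complex manifold of dimension $n$, and
$M=\{\varrho<0\}\Subset X$, where $\varrho$ is smooth and $d\varrho\neq0$ on
$bM$. The Levi form is the restriction of $\partial\dbar\varrho$ to
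$T^{(1,0)}bM$. The letter $F$ denotes a holomorphic vector bundle on $X$. We
fix arbitrary Hermitian metrics on $X$ and $F$.

\subsection{The \texorpdfstring{$\dbar_b$}{dbar-b} operator and the Dirichlet
complex}\label{ss:dbarb}

Let $\Omega^{p,j}(\Mb,F)$ be the space of $F$-valued $(p,j)$-forms which are
smooth up to the boundary. Let $\Omega^{0,j}(bM,F)$ be the space of smooth
sections of $\Lambda^{0,j}T^*X\otimes F$ over $bM$. On the latter space, $\mu$
is the pointwise orthogonal projection whose kernel consists of the forms
$\dbar\varrho\wedge\psi$. Following \cite{KR65,FK72}, we consider the forms
satisfying the Dirichlet condition,
\[
\Omega^{0,j}_D(\Mb,F):=\{f\in\Omega^{0,j}(\Mb,F):\mu(f|_{bM})=0\}
=\{f:\dbar\varrho\wedge f=0\text{ on }bM\}.
\]
Near $bM$ such a form can be written $f=\dbar\varrho\wedge a+\varrho b$, and
then $\dbar f=\dbar\varrho\wedge(b-\dbar a)+\varrho\,\dbar b$. Hence
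$(\Omega^{0,\bullet}_D(\Mb,F),\dbar)$ is a complex. We denote its cohomology
by $H^\bullet_D(\Mb,F)$.

Let $\sigma\in\Omega^{0,\ell}(bM,F)$, and let
$\sigma'\in\Omega^{0,\ell}(\Mb,F)$ be any smooth extension of $\sigma$. By
definition $\dbar_b\sigma=\mu(\dbar\sigma'|_{bM})$. So if $\dbar_b\sigma=0$,
then $\dbar\sigma'$ is a cocycle of the Dirichlet complex, and we set
\begin{equation}\label{eq:obs}
o(\sigma):=[\dbar\sigma']\in H^{\ell+1}_D(\Mb,F).
\end{equation}
Two extensions differ by a form in $\Omega^{0,\ell}_D(\Mb,F)$. Thus
$o(\sigma)$ does not depend on $\sigma'$, and we may choose $\sigma'$ with
support in any given neighborhood of $bM$.

\subsection{The \texorpdfstring{$\dbar$}{dbar}-Neumann problem}

Condition $Z(j)$ requires that, at each point of $bM$, the Levi form have at
least $n-j$ positive or at least $j+1$ negative eigenvalues. A $q$-concave
domain therefore satisfies $Z(j)$ for $0\le j\le n-q-1$. Let $\dbar^*$ be the
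Hilbert space adjoint of $\dbar$ on $M$, let
$\square=\dbar\,\dbar^*+\dbar^*\dbar$, and let
$\mathscr H^{p,j}(M,F)=\Ker\dbar\cap\Ker\dbar^*$ in bidegree $(p,j)$.

\begin{thm}[Kohn; {\cite[(3.1.11), (3.1.14)]{FK72}},
{\cite[Theorem 5.11]{KR65}}]\label{thm:kohn}
Suppose that $M$ satisfies $Z(j)$. Then $\mathscr H^{p,j}(M,F)$ is a
finite-dimensional subspace of $\Omega^{p,j}(\Mb,F)$, and every
$v\in\Omega^{p,j}(\Mb,F)$ can be written as
\begin{equation}\label{eq:hodge}
v=\dbar\,\dbar^*w+\dbar^*\dbar w+h,\qquad
w\in\Omega^{p,j}(\Mb,F)\cap\Dom\square,\quad h\in\mathscr H^{p,j}(M,F).
\end{equation}
\end{thm}

The only consequence we need is the following part of Kohn--Rossi duality
(cf.\ \cite[Chapter V]{FK72}). We include its proof.

\begin{lemma}\label{lem:finite}
If $M$ is $q$-concave, then $\dim H^j_D(\Mb,F)<\infty$ for all $j\ge q+1$.
\end{lemma}

\begin{proof}
We may assume $j\le n$. Let
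$\#:\Omega^{0,j}(\Mb,F)\to\Omega^{n,n-j}(\Mb,F^*)$ be the conjugate-linear
Hodge star, given by $f\wedge\#g=\langle f,g\rangle\,dv_X$. By Stokes'
formula, $\#f\in\Dom\dbar^*$ if and only if $f\in\Omega^{0,j}_D(\Mb,F)$, and
in that case $\dbar^*\#f=\pm\#\dbar f$.

Let $f\in\Omega^{0,j}_D(\Mb,F)$ be $\dbar$-closed, so that
$v:=\#f\in\Ker\dbar^*$. As $Z(n-j)$ holds, we can decompose $v$ as in
\eqref{eq:hodge}. The term $\dbar\,\dbar^*w$ lies in the range of $\dbar$. It
also lies in $\Ker\dbar^*$, because the three other terms do. Hence it
vanishes. The form $\dbar w$ is smooth on $\Mb$ and belongs to $\Dom\dbar^*$,
so $\dbar w=\#u$ with $u\in\Omega_D^{0,j-1}(\Mb,F)$. It follows that
$f=\pm\dbar u+\#^{-1}h$. Thus every class in $H^j_D(\Mb,F)$ has a
representative in the finite-dimensional space
$\#^{-1}\mathscr H^{n,n-j}(M,F^*)$.
\end{proof}

\subsection{Big line bundles}

A line bundle $L$ on a compact $X$ is \emph{big} if the Kodaira map of some
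power $L^m$ has rank $n$ at some point. There are then
$s_0,\dots,s_n\in H^0(X,L^m)$ such that the quotients $s_i/s_0$,
$1\le i\le n$, are local coordinates near that point. These quotients are
algebraically independent, so a big line bundle satisfies (A).

\begin{thm}[Siu \cite{S84,S85}, Demailly \cite{D85}; see
{\cite[Section 2.2]{MM07}}]\label{thm:siu}
On a compact connected complex manifold, a holomorphic Hermitian line bundle
whose curvature is semi-positive everywhere and positive at some point is big.
\end{thm}

\section{Koszul complexes and torsion classes}\label{sec:koszul}

Let $(C^\bullet,d)$ be a complex of modules over a commutative $\C$-algebra,
and let $x=(x_1,\dots,x_r)$ be elements of that algebra. Let $e_1,\dots,e_r$
be the standard basis of $\C^r$, and let $\iota_i$ denote contraction with the
$i$-th dual basis vector. The \emph{Koszul complex} is
$K(x;C)=\Lambda^\bullet\C^r\otimes_\C C$, where $e_I\otimes c$ has degree
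$\deg c-|I|$, with the differential
\begin{equation}\label{eq:koszul}
D(e_I\otimes c)=\delta(e_I\otimes c)+(-1)^{|I|}e_I\otimes dc,\qquad
\delta:=\sum_{i=1}^r\iota_i\otimes x_i .
\end{equation}
It contains $C=\Lambda^0\C^r\otimes C$ as a subcomplex, so there is a natural
map $H^j(C)\to H^j(K(x;C))$. Separating the factor $e_r$ gives an
identification, compatible with the inclusions of $C$,
\begin{equation}\label{eq:iterate}
K(x_1,\dots,x_r;C)=K\big(x_1,\dots,x_{r-1};K(x_r;C)\big).
\end{equation}
Moreover, $K(x_r;C)$ is the mapping cone of multiplication by $x_r$, so we
have exact sequences
\begin{equation}\label{eq:cone}
H^j(C)\xrightarrow{\ x_r\ }H^j(C)\longrightarrow H^j(K(x_r;C))
\longrightarrow H^{j+1}(C).
\end{equation}

\begin{prop}\label{prop:torsion}
Let $C$ be a complex of $\C[T_1,\dots,T_r]$-modules such that $H^j(C)$ has at
most countable dimension over $\C$ for every $j\ge p$. Let $\alpha\in H^p(C)$,
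and suppose that the image of $\alpha$ in $H^p(K(T-\lambda;C))$ is zero for
almost every $\lambda\in\C^r$. Then $P\alpha=0$ for some nonzero
$P\in\C[T_1,\dots,T_r]$.
\end{prop}

\begin{proof}
We argue by induction on $r$. For $r=0$ the hypothesis says that $\alpha=0$.

Let $r\ge1$. For $a\in\C$ put $C_a=K(T_r-a;C)$, regarded as a complex of
$\C[T_1,\dots,T_{r-1}]$-modules, and let $\alpha_a\in H^p(C_a)$ be the image
of $\alpha$. By \eqref{eq:cone}, $H^j(C_a)$ has at most countable dimension
for $j\ge p$. By \eqref{eq:iterate} and Fubini's theorem, the induction
hypothesis applies to $(C_a,\alpha_a)$ for almost every $a$. For each such $a$
we obtain a nonzero $P_a\in\C[T_1,\dots,T_{r-1}]$ with $P_a\alpha_a=0$. By
\eqref{eq:cone} this means that
\begin{equation}\label{eq:divide}
P_a\alpha=(T_r-a)\beta_a\qquad\text{for some }\beta_a\in H^p(C).
\end{equation}

The family $(\beta_a)$ has an uncountable index set, so it is linearly
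dependent over $\C$. Choose a relation $\sum_{\nu=1}^Nc_\nu\beta_{a_\nu}=0$
with distinct $a_1,\dots,a_N$ and $c_1\ne0$. Multiplying it by
$\prod_{\nu}(T_r-a_\nu)$ and using \eqref{eq:divide}, we get $P\alpha=0$,
where
\[
P=\sum_{\nu=1}^Nc_\nu P_{a_\nu}\prod_{\kappa\ne\nu}(T_r-a_\kappa).
\]
This polynomial is not zero, since setting $T_r=a_1$ gives
$c_1P_{a_1}\prod_{\kappa\ne1}(a_1-a_\kappa)\neq0$.
\end{proof}

\section{The extension theorem; Proofs of Theorems~\ref{thm:main}
and~\ref{thm:LMW}}\label{sec:proof}

We work under the hypotheses of Theorem~\ref{thm:main}. Let $Z=\{s_0=0\}$, a
nowhere dense analytic subset of $X$, and let
$t=(t_1,\dots,t_n):X\setminus Z\to\C^n$. We allow poles along $Z$ by setting
\[
R:=\bigcup_{k\ge0}s_0^{-k}\,\mathscr C^\infty(X,L^{mk}),\qquad
C^j:=\bigcup_{k\ge0}s_0^{-k}\,\Omega^{0,j}_D(\Mb,L^{mk}\otimes E).
\]
Both unions are increasing. Here $R$ is a ring of functions on $X\setminus Z$,
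and $C^j$ is an $R$-module of $E$-valued forms on $\Mb\setminus Z$. The
functions $t_i$ belong to $R$ and are holomorphic, so $(C^\bullet,\dbar)$ is a
complex of $\C[T_1,\dots,T_n]$-modules, with $T_i$ acting as $t_i$.

Since $\Mb\setminus Z$ is dense in $\Mb$, a form $s_0^{-k}f\in C^j$ is closed
if and only if $f$ is closed. Hence $H^j(C)$ is the union of the images of the
spaces $H^j_D(\Mb,L^{mk}\otimes E)$, $k\ge0$. By Lemma~\ref{lem:finite},
\begin{equation}\label{eq:countable}
H^j(C)\text{ has at most countable dimension for every }j\ge q+1 .
\end{equation}
The next two lemmas verify the remaining hypothesis of
Proposition~\ref{prop:torsion}.

\begin{lemma}\label{lem:unity}
For almost every $\lambda\in\C^n$ there are $g_1,\dots,g_n\in R$ and an open
neighborhood $V$ of $bM$ in $X$ such that
\begin{equation}\label{eq:unity}
\sum_{i=1}^ng_i\,(t_i-\lambda_i)=1\quad\text{on }V\setminus Z .
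\end{equation}
\end{lemma}

\begin{proof}
As $bM$ has real dimension $2n-1$, the set $t(bM\setminus Z)$ has measure zero
in $\C^n$. By Sard's theorem, almost every $\lambda$ lies outside this set and
is a regular value of $t$. Fix such a $\lambda$, and let $Y\subset X$ be the
common zero set of the sections $s_i-\lambda_is_0$, $1\le i\le n$. Then
$Y\setminus Z=t^{-1}(\lambda)$ is disjoint from $bM$ and consists of isolated
points of $Y$. These points are irreducible components of the analytic set
$Y$, so they do not accumulate anywhere in $X$.

Every point of $bM$ therefore has a neighborhood in which $Y\subset Z$. By
R\"uckert's Nullstellensatz (see \cite{GR84}), on a smaller neighborhood $U$
we have $s_0^{N+1}=\sum_ia_i(s_i-\lambda_is_0)$, for some $N\ge0$ and some
holomorphic sections $a_i$ of $L^{mN}$ over $U$. Equivalently,
\[
\sum_{i=1}^n s_0^{-N}a_i\,(t_i-\lambda_i)=1\quad\text{on }U\setminus Z .
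\]
Cover $bM$ by finitely many such sets $U_\nu$, with data $N_\nu$, $a_{\nu,i}$.
Choose $\chi_\nu\in\mathscr C^\infty_c(U_\nu)$ with $\sum_\nu\chi_\nu=1$ on a
neighborhood $V$ of $bM$, and put
$g_i=\sum_\nu s_0^{-N_\nu}\chi_\nu a_{\nu,i}$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\sigma\in\Omega^{0,\ell}(bM,E)$ be $\dbar_b$-closed. For almost every
$\lambda\in\C^n$, the image of $o(\sigma)$ in $H^{\ell+1}(K(t-\lambda;C))$ is
zero.
\end{lemma}

\begin{proof}
Take $\lambda$, $g_i$ and $V$ as in Lemma~\ref{lem:unity}. Let $C_V\subset C$
be the subcomplex of forms which vanish outside a compact subset of $V$. It is
stable under multiplication by $R$. Choosing $\sigma'$ in \eqref{eq:obs} with
compact support in $V$, we represent $o(\sigma)$ by a cocycle of $C_V$. So it
suffices to show that $K(t-\lambda;C_V)$ is exact.

Put $\eta=\sum_i(e_i\wedge)\otimes g_i$. By \eqref{eq:unity}, we have
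$\delta\eta+\eta\delta=\Id$ on $K(t-\lambda;C_V)$. Let $w$ be a $D$-cocycle,
and write $w=w_j+w_{j+1}+\cdots$ with
$w_\nu\in\Lambda^\bullet\C^n\otimes C_V^\nu$. The component of form degree $j$
in the equation $Dw=0$ reads $\delta w_j=0$, so $w_j=\delta\eta w_j$. Hence
$w-D(\eta w_j)$ is a cocycle all of whose components have form degree greater
than $j$. Since $C_V^\nu=0$ for $\nu>n$, finitely many repetitions of this
step show that $w$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, there are finitely many $\dbar_b$-closed forms
$\sigma_\nu\in\Omega^{0,\ell_\nu}(bM,E)$, $q\le\ell_\nu\le n-1$, such that
every class $o(\sigma)$ with $q\le\deg\sigma\le n-1$ is a linear combination
of the classes $o(\sigma_\nu)$. Let $\sigma_\nu'$ be smooth extensions of the
$\sigma_\nu$.

By \eqref{eq:countable} and Lemma~\ref{lem:vanish},
Proposition~\ref{prop:torsion} applies, with $p=\ell_\nu+1$, to the image of
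$o(\sigma_\nu)$ in $H^{\ell_\nu+1}(C)$. Let $P\neq0$ be the product of the
resulting polynomials. Then each $P(t)\,\dbar\sigma'_\nu$ is exact in $C$. So
for one sufficiently large $k>\deg P$ and all $\nu$,
\begin{equation}\label{eq:exact}
P(t)\,\dbar\sigma'_\nu=s_0^{-k}\,\dbar u_\nu\ \text{ on }\Mb\setminus Z,
\qquad u_\nu\in\Omega^{0,\ell_\nu}_D(\Mb,L^{mk}\otimes E).
\end{equation}
Set $k_0=mk$ and $s=s_0^kP(t)$. This is a homogeneous polynomial of degree $k$
in $s_0,\dots,s_n$, hence a holomorphic section of $L^{k_0}$ on $X$, and it is
nonzero by (A). By \eqref{eq:exact} and continuity,
$s\otimes\dbar\sigma'_\nu=\dbar u_\nu$ on $\Mb$. Therefore multiplication by
$s$,
\[
H^{\bullet}_D(\Mb,E)\longrightarrow H^{\bullet}_D(\Mb,L^{k_0}\otimes E),
\]
annihilates all the classes $o(\sigma_\nu)$, and with them all the classes
$o(\sigma)$ with $q\le\deg\sigma\le n-1$.

Now let $q\le\ell\le n-1$, let $\sigma\in\Omega^{0,\ell}(bM,E)$ be
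$\dbar_b$-closed, and let $\sigma'$ be a smooth extension. We have just shown
that $s\otimes\dbar\sigma'=\dbar u$ for some
$u\in\Omega^{0,\ell}_D(\Mb,L^{k_0}\otimes E)$. The form
$S=s\otimes\sigma'-u$ is smooth on $\Mb$ and $\dbar$-closed. Since
$\mu(u|_{bM})=0$, it satisfies \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LMW}]
By Theorem~\ref{thm:siu}, $L$ is big. Hence (A) holds and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
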